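# Linearly Interacting Barrow Holographic Dark Energy with a Running Exponent in Modified Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Barrow holographic dark energy with the apparent horizon as the infrared cut-off, where one entropy fixes both the dark energy density and the Friedmann equation. The Barrow exponent may depend arbitrarily on the horizon radius. We find the exact set of constant linear couplings for which a single solution can have early matter domination, a transition to acceleration, phantom dark energy and $0\le v_s^2\le1$ at all times. Explicit solutions are given. We also classify the stable dynamical couplings and prove two sharp limits that hold for every interaction. For exponents in $[0,1]$, the dark energy fraction changes by at most a factor of three. With a present fraction of $0.685$, a standard matter era is compatible with the four properties exactly when the exponent may fall below about $-0.312$.

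## 1 Introduction

Observations show that the cosmic expansion is accelerating and that dark energy makes up about $68.5\%$ of the present energy density [1]. Holographic dark energy (HDE) ties this component to the entropy of a region whose size $L$ is the infrared (IR) cut-off [2,3]. Barrow's entropy $S\propto A^{1+\Delta/2}$, with $0\le\Delta\le1$ [4], leads to Barrow HDE (BHDE) [5]. The same entropy changes the Friedmann equation through horizon thermodynamics [6,7], so a consistent model should use it in both places.

Sheykhi and Sahebi Hamedan did this with the Hubble cut-off and found a constant deceleration parameter [8]. Chunlen and Dakam [9] included spatial curvature and the interaction $Q=3H(\alpha\rho_m+\beta\rho_D)$. They obtained acceleration and phantom dark energy, but three problems remained. Their accelerating solutions have no transition from deceleration, no matter domination, and a negative squared sound speed $v_s^2$. They proposed dynamical couplings as a possible remedy.

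Some partial remedies are known. In Einstein gravity, Pavón and Zimdahl showed that a varying holographic coefficient changes the density ratio [10], and that a growing interaction rate gives a transition [11]. The thermodynamically consistent Kaniadakis model with the Hubble cut-off accelerates without interaction, but its interacting version has $v_s^2<0$ [12]. Other consistent models change the cut-off [13,14]. Running exponents have been used in the Friedmann equation [15,16] and, separately, in the holographic density with the event horizon cut-off [17,18]. We borrow the idea of a running exponent from these works, and define it by a local slope as Yerokhin does [18].

In this work the running entropy enters both equations, and we treat all running profiles at once. The main result is that, for $0\le\Delta(L)\le1$, constant couplings can remove all three problems while keeping acceleration and phantom behaviour if and only if

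$$0<\beta<1-\alpha,\qquad \alpha+\beta>-\tfrac12,\qquad \beta+2\alpha(1-\alpha+\beta)<0. \tag{1}$$

To our knowledge, neither such a criterion nor a solution with all these properties has been given in this framework.

Section 2 reduces the entropy to a relation between two densities. Section 3 treats arbitrary interactions, then the linear one, and finally the expansion rate in the matter era. Section 4 discusses three explicit models, and Section 5 concludes.

## 2 A Brief Overview of BHDE with a Running Exponent

We take an expanding FLRW universe with curvature $k$ and write $N=\ln a$. The cut-off is the apparent horizon radius

$$L=\left(H^2+k/a^2\right)^{-1/2}.$$

For a positive $C^2$ entropy $S(L)$ on $0<L<\infty$, the local Barrow exponent is

$$\Delta(L)=\frac{d\ln S}{d\ln L}-2 .$$

We fix bounds $-2<\Delta_-\le0\le\Delta_+<2$ and call $S$ *admissible* if $\Delta_-\le\Delta(L)\le\Delta_+$ for all $L$. We also define

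$$g(\Delta)=\frac{2+\Delta}{2-\Delta},\qquad g_\pm=g(\Delta_\pm),\qquad \Gamma=\frac{g_+}{g_-}. \tag{2}$$

Barrow's range $[0,1]$ has $g_-=1$ and $\Gamma=3$.

Let $\rho$ and $p$ be the total density and pressure. The first law on the apparent horizon reads $\dot S/(2\pi L)=4\pi L^3H(\rho+p)$ [7,19]. With $\dot\rho=-3H(\rho+p)$, it integrates to the modified Friedmann equation

$$\rho=\frac{3}{8\pi^2}\int_L^\infty\frac{S'(\ell)}{\ell^4}\,d\ell . \tag{3}$$

The integral converges because $\Delta_+<2$. As in [9], no cosmological constant is added, so $\rho\to0$ as $L\to\infty$. The holographic density is

$$x\equiv\rho_D=\frac{3c^2}{8\pi^2}\,\frac{S(L)}{L^4}, \tag{4}$$

with a constant $c>0$. For constant $\Delta$, equations (3) and (4) are the model of [9].

Differentiation gives

$$\frac{dx}{d\ln L}=-(2-\Delta)x,\qquad \frac{d\rho}{d\ln L}=-\frac{(2+\Delta)x}{c^2}. \tag{5}$$

Thus $x(L)$ decreases from $\infty$ to $0$, and

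$$\rho=F(x),\qquad F(0^+)=0,\qquad \frac{g_-}{c^2}\le F'(x)=\frac{g(\Delta)}{c^2}\le\frac{g_+}{c^2}. \tag{6}$$

Conversely, every $C^2$ function with $F(0^+)=0$ and these slope bounds comes from an admissible entropy. To construct it, define $L(x)$ and $S$ by

$$d\ln L=-\frac{1+c^2F'(x)}{4}\,d\ln x,\qquad S=\frac{8\pi^2}{3c^2}\,xL^4 . \tag{7}$$

Then $\Delta=2-4/(1+c^2F')$, which is $g(\Delta)=c^2F'$, and (3) and (4) follow. We may therefore work with $F$ in place of $S$.

We write $\Omega_D=\rho_D/\rho$, which is $\Omega_D/(1-\Omega_k)$ in the notation of [9]. A subscript $0$ denotes the present time. Since $1/\Omega_D=F(x)/x$ is the mean of $F'$ over $(0,x)$, equation (6) gives the first result.

**Result 1.** *For every admissible entropy, interaction, curvature and matter content,*

$$\frac{c^2}{g_+}\le\Omega_D\le\frac{c^2}{g_-},\qquad\text{and hence}\qquad \Omega_D\ge\frac{\Omega_{D0}}{\Gamma}\quad\text{at all times}. \tag{8}$$

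*If the exponent is constant, so is $\Omega_D$.*

Section 3 shows that the factor $\Gamma$ is optimal.

Finally, differentiating $L^{-2}=H^2+k/a^2$ and using (5) gives the deceleration parameter

$$q=\frac{\epsilon-1}{H^2L^2},\qquad \epsilon\equiv\frac{d\ln L}{dN}=\frac{3(\rho+p)}{(2-\Delta)\,xF'}. \tag{9}$$

## 3 The Interaction of the Dark Sector in the Running Model

As in [9], the universe contains pressureless matter and dark energy, so $\rho=\rho_m+x$ and $p=\omega_Dx$. The two components exchange energy according to

$$\dot\rho_m+3H\rho_m=Q,\qquad \dot x+3H(x+p)=-Q .$$

With $h=\rho+p$ and (6), these equations are equivalent to

$$\frac{dx}{dN}=-\frac{3h}{F'},\qquad \frac{Q}{3H}=\rho_m-\Big(1-\frac1{F'}\Big)h . \tag{10}$$

By a *solution* we mean one defined for $0<a<\infty$, with $H>0$, $\rho_m>0$, and $x,p$ of class $C^1$. We call it *complete* if it has the following four properties.

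- **(S) Stability:** $\dot p=v_s^2\,\dot x$ with $0\le v_s^2\le1$ at all times. This is the criterion of [9].
- **(T) Transition:** $q>0$ for all small $a$, and $q<0$ for all large $a$.
- **(M) Matter, then dark energy domination:** $\limsup_{a\to0}\Omega_D<\frac12<\liminf_{a\to\infty}\Omega_D$.
- **(P) Phantom phase:** $\limsup_{a\to\infty}\omega_D<-1$.

The curvature does not appear in (10). Any solution of (10) gives an expanding universe through $H^2=L^{-2}-k/a^2$ whenever $k<\inf a^2/L^2$. This infimum is positive if $\epsilon>1$ at early times and $\epsilon<1$ at late times, because $d\ln(a/L)/dN=1-\epsilon$. The complete solutions below therefore exist in open, flat and slightly closed universes.

**Arbitrary interactions.** Suppose that (S) holds, that $h>0$ at some time, and that $p<0$ at some time. A complete solution has the last two properties by (T), (9) and (P). From (10),

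$$\frac{dh}{dN}=-3\Big(1+\frac{v_s^2}{F'}\Big)h .$$

The bracket is bounded and is at least $1$. Hence $h$ is always positive and $a^3h$ is nonincreasing. It follows that $\rho$ and $x$ decrease strictly, that $h\to0$ as $a\to\infty$, and that

$$\rho\ge \text{const}\cdot a^{-3}\quad\text{as }a\to0, \tag{11}$$

with a positive constant.

The pressure is nonincreasing in time and is negative at some time. Therefore $\rho=h-p$ tends to a limit $\rho_*=F(x_*)>0$, and

$$p(x)=-\rho_*+\int_{x_*}^{x}v_s^2(y)\,dy ,\qquad x_*<x<\infty . \tag{12}$$

At late times $L$ tends to a finite value $L_*$, $q\to-1$ and $\omega_D\to-\rho_*/x_*$.

Conversely, choose $x_*>0$ with $F(x)>x$ for $x>x_*$, and a continuous function $v_s^2:(x_*,\infty)\to[0,1]$. Define $p$ by (12). Then $h=\int_{x_*}^x(F'+v_s^2)\,dy$ lies between two positive multiples of $x-x_*$. The first equation of (10) thus has a solution for all $N$, running from $\infty$ to $x_*$, and the second equation supplies $Q$.

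If $\Delta\in[0,1]$ is constant, then $F=x/\Omega_D$ with $\Omega_D<1$, and $Q=-3H(1-\Omega_D)p$. By (9), $q$ has the sign of $3p+(1+\Delta)\rho$. This quantity increases strictly with $x$, from $(\Delta-2)\rho_*<0$ to $+\infty$. Moreover $\omega_D\to-1/\Omega_D<-1$.

**Result 2.** *Equations (10) and (12) give all the stable solutions on which $h>0$ and $p<0$ each occur at some time, together with their interactions. All of them approach de Sitter expansion. For a constant exponent in $[0,1]$, all of them have exactly one transition and satisfy (T) and (P), and none satisfies (M).*

This settles the proposal of [9]. Dynamical couplings solve the transition and stability problems, but by Result 1 they cannot give matter domination followed by dark energy domination. The case $\Delta=v_s^2=0$ is the known $\Lambda$CDM-like history of interacting HDE [11].

**An exact family.** We now take constant couplings,

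$$Q=3H(\alpha\rho_m+\beta\rho_D). \tag{13}$$

Choose $x_*>0$ and numbers $f,\Omega_*,\kappa,\Delta_1$ such that

$$0<f<\Omega_*<1,\qquad 0\le\kappa\le f,\qquad 0\le\Delta_1\le\Delta_+,\qquad g_-\Omega_*<g(\Delta_1)f . \tag{14}$$

Set $c^2=g(\Delta_1)f$, so that $g_-/c^2<1/\Omega_*<1/f$. Let $F'$ be a smooth nondecreasing function that equals $g_-/c^2$ near $0$, equals $1/f$ for $x\ge x_*$, and has mean $1/\Omega_*$ over $(0,x_*)$. A narrow smooth step at a suitable position has these properties.

By (7), this defines an admissible entropy. Its exponent equals $\Delta_1$ for $L\le L_*$ and falls monotonically to $\Delta_-$ at larger radii. With $\rho_*=x_*/\Omega_*$ and any $Y_0>0$, the functions

$$\rho=\rho_*+Y,\qquad x=x_*+fY,\qquad p=-\rho_*+\kappa Y,\qquad Y=Y_0\,a^{-3(1+\kappa)} \tag{15}$$

solve (6) and the first equation of (10).

Insert (13) and (15) into the second equation of (10), and compare the constant terms and the terms in $Y$. That equation holds exactly when

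$$(1-\alpha)(1-\Omega_*)=\beta\,\Omega_*,\qquad (\alpha+\kappa)(1-f)+\beta f=0 . \tag{16}$$

This linear system for $(\alpha,\beta)$ has a unique solution, since $f\ne\Omega_*$.

Along (15) we have

$$v_s^2=\frac\kappa f,\qquad \epsilon=\frac{3(1+\kappa)}{2-\Delta_1}\,\frac{fY}{x_*+fY},\qquad \omega_D=\frac{\kappa Y-\rho_*}{x_*+fY}. \tag{17}$$

As $a$ grows, $\epsilon$ falls strictly from a value of at least $3/2$ to $0$. The fraction $\Omega_D$ rises strictly from $f$ to $\Omega_*$, and $\omega_D$ falls strictly from $\kappa/f$ to $-1/\Omega_*$. The solution is therefore complete whenever $f<\frac12<\Omega_*$.

For $\Gamma>1$, take $\Delta_1=\Delta_+$, with $\Omega_*$ just above $\Omega_{D0}$ and $f$ just above $\Omega_*/\Gamma$. This shows that the factor in (8) cannot be improved, even for stable solutions with constant couplings.

**Necessary conditions on the couplings.** Consider any complete solution with the interaction (13), for any admissible entropy. Result 2 applies to it. By (M) and (P), the final ratio $\mu=(\rho_*-x_*)/x_*$ satisfies $0<\mu<1$. Letting $a\to\infty$ in the second equation of (10) gives

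$$\beta=(1-\alpha)\mu . \tag{18}$$

Define

$$X=x-x_*,\qquad Y=\rho-\rho_*,\qquad \xi=\frac XY,\qquad \theta=\frac{p+\rho_*}{Y},\qquad s=\ln Y .$$

The variable $s$ covers the real line and increases towards the past. We use three facts.

1. Since $1/\xi$ is the mean of $F'$ over $(x_*,x)$, we have $c^2/g_+\le\xi\le c^2/g_-$.
2. By (12), $0\le\theta\le\xi$.
3. Since $\xi-\Omega_D\to0$ as $s\to\infty$, property (M) gives a constant $\bar\xi<\frac12$ with $\xi\le\bar\xi$ for all large $s$.

By (18), $\rho_m-Q/3H=(1-\alpha)(Y-X)-\beta X$. Also $h=(1+\theta)Y$ and $1/F'=dX/dY=\xi+d\xi/ds$. The second equation of (10) then becomes

$$\frac{d\xi}{ds}=\frac{(\alpha+\theta)(1-\xi)+\beta\xi}{1+\theta}. \tag{19}$$

The entropy has dropped out of this equation. We draw three conclusions from it.

*(i) The signs.* Suppose $\alpha\ge0$. For large $s$, equation (18) shows that the numerator in (19) is at least

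$$\alpha(1-\xi-\mu\xi)+\mu\xi\ge\mu c^2/g_+>0 .$$

The denominator is less than $2$, so $\xi$ grows without bound, contrary to fact 3. Hence $\alpha<0$. Equation (18) now gives

$$0<\beta<1-\alpha,\qquad \Omega_*\equiv\frac{x_*}{\rho_*}=\frac{1-\alpha}{1-\alpha+\beta}.$$

*(ii) The restriction from $v_s^2\ge0$.* At $\xi=1$ the right side of (19) is positive, so $\xi$ cannot pass from $\xi\ge1$ to $\xi<1$ as $s$ increases. By fact 3, $\xi<1$ everywhere.

Put $\xi_c=-\alpha/(\beta-\alpha)$. Wherever $\xi>\xi_c$, equation (19) gives

$$\frac{d\xi}{ds}\ge\frac{\beta-\alpha}{2}\,(\xi-\xi_c).$$

If this occurred once, $\xi$ would grow without bound. Thus $\xi\le\xi_c$ for all $s$.

By (8) and fact 1,

$$\Omega_*\le c^2/g_-\le\Gamma\xi\quad\text{for all }s .$$

This gives $\Omega_*<\Gamma/2$ and $\Omega_*\le\Gamma\xi_c$. Since $\Omega_*>\frac12$, we also have $\Gamma>1$. Equality $\Omega_*=\Gamma\xi_c$ would force $F'=g_-/c^2$ on $(0,x_*)$ and $F'=g_+/c^2$ on $(x_*,\infty)$, which contradicts the continuity of $F'$. Hence $\Omega_*<\Gamma\xi_c$.

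*(iii) The restriction from $v_s^2\le1$.* By fact 2, the numerator in (19) is at most

$$\psi(\xi)=(\alpha+\xi)(1-\xi)+\beta\xi .$$

This function increases strictly on $[0,\frac12]$, because $\psi'=1-2\xi+\beta-\alpha>0$ there. If $\psi(\frac12)\le0$, then $d\xi/ds\le\psi(\bar\xi)/2<0$ for all large $s$, and $\xi$ becomes negative. This is impossible. Hence $\psi(\frac12)>0$, which is $\alpha+\beta>-\frac12$.

**Sufficiency of the conditions.** Suppose $(\alpha,\beta)$ satisfies the inequalities found in (i)–(iii), with $\Omega_*=(1-\alpha)/(1-\alpha+\beta)$. Then $\frac12<\Omega_*<1$, and both $\psi(\frac12)$ and $\psi(\xi_c)=\xi_c(1-\xi_c)$ are positive.

We can therefore choose $f$ slightly below $\min\{\frac12,\xi_c\}$ with $\psi(f)>0$ and $\Gamma f>\Omega_*$. Put

$$\kappa=-\alpha-\frac{\beta f}{1-f},\qquad \Delta_1=\Delta_+ .$$

The inequality $f<\xi_c$ gives $\kappa>0$, and $\psi(f)>0$ gives $\kappa<f$. Conditions (14) and (16) hold, so (15) is a complete solution. This proves the main result.

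**Result 3.** *The interaction (13) has a complete solution, for some admissible entropy and some $c$, if and only if*

$$\alpha<0<\beta<1-\alpha,\qquad \alpha+\beta>-\frac12,\qquad \frac{1-\alpha}{1-\alpha+\beta}<\Gamma\min\left\{\frac12,\frac{-\alpha}{\beta-\alpha}\right\}. \tag{20}$$

*The exponent can then be chosen smooth and nonincreasing in $L$, with $v_s^2$ a constant in $(0,1)$. Each of $q=0$, $\Omega_D=\frac12$ and $\omega_D=-1$ is crossed exactly once on this solution.*

For $\Gamma=3$, the inequality $\Omega_*<\Gamma/2$ is automatic, and $\Omega_*<3\xi_c$ is the last inequality of (1). Thus (20) reduces to (1).

**The expansion rate in the matter era.** We return to an arbitrary interaction. Using $x=\Omega_D\rho$, we rewrite (7) as

$$-4\,d\ln L=d\ln\Omega_D+\Big(1+\frac{c^2}{\Omega_D}\Big)d\ln\rho .$$

Suppose that $\rho$ decreases and $\Omega_D\le\bar\Omega$ between two times $t_1<t_2$. By (8), $c^2\ge g_-\Omega_{D0}$ and $\Omega_D(t_1)/\Omega_D(t_2)\ge1/\Gamma$. Integration gives

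$$\left(\frac{L_2}{L_1}\right)^4\ge\frac1\Gamma\left(\frac{\rho_1}{\rho_2}\right)^{1+g_-\Omega_{D0}/\bar\Omega}. \tag{21}$$

Only (3) and (4) enter here, so (21) also holds with baryons and radiation.

Fix $\frac12<\Omega_{D0}<1$, and first suppose $2g_-\Omega_{D0}\ge1$. On a complete solution we can take $\bar\Omega<\frac12$ at all early times. Equations (11) and (21) then give, as $a\to0$,

$$L\le\text{const}\cdot a^{\nu},\qquad \nu=\frac34\Big(1+\frac{g_-\Omega_{D0}}{\bar\Omega}\Big)>\frac32 .$$

Hence $HL\to1$ and $\limsup_{a\to0}\epsilon\ge\nu$. By (9),

$$\limsup_{a\to0}q>\frac{6g_-\Omega_{D0}-1}{4}\ge\frac12 . \tag{22}$$

Now suppose $2g_-\Omega_{D0}<1$. In (14), take $\Delta_1=\kappa=0$, with $\Omega_*$ just above $\Omega_{D0}$ and $f$ just below $\frac12$. The resulting solution is complete and passes through $\Omega_{D0}$. It obeys

$$H^2+k/a^2\propto x_*+fY_0a^{-3},$$

which is the $\Lambda$CDM expansion law.

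**Result 4.** *A complete solution with present fraction $\Omega_{D0}\in(\frac12,1)$ and with $q\to\frac12$ as $a\to0$ exists, for some admissible entropy, some $c$ and some interaction, if and only if*

$$\Delta_-<-2\,\frac{2\Omega_{D0}-1}{2\Omega_{D0}+1}. \tag{23}$$

*When (23) holds, constant couplings suffice, and the expansion can be exactly that of $\Lambda$CDM.*

## 4 Results and Discussion

We set $k=0$ and $\Omega_{D0}=0.685$ [1]. All numbers below are evaluations of closed formulas. For the family (15), the present epoch is fixed by $Y_0/\rho_0=(\Omega_*-\Omega_{D0})/(\Omega_*-f)$.

**Model A.** Reference [9] examines the four pairs $\alpha=\pm0.15$, $\beta=\pm0.25$. Only $(-0.15,0.25)$ satisfies (1). The pair with both couplings positive, which gives the phantom solution in [9], has no complete solution for any admissible entropy. For $(-0.15,0.25)$ we take $\Delta_1=1$ and $f=0.35$. Then (16) gives $\Omega_*=23/28$ and $\kappa=1/65$.

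**Model B.** The exponent can also be analytic and run throughout the evolution. Take $c=1$, $(\alpha,\beta)=(-\frac12,\frac12)$ and, for a constant $x_1>0$,

$$F=x(3-2\tau),\qquad \tau=\left[1+(x/x_1)^3\right]^{-1/3}.$$

Since $d\tau/d\ln x=-\tau(1-\tau^3)$, we have

$$F'=3-2\tau^4,\qquad \Delta=\frac{2(1-\tau^4)}{2-\tau^4}.$$

The exponent decreases strictly from $1$ at small $L$ to $0$ at large $L$.

Write $n=F'-1=2(1-\tau^4)$. Equations (9), (10) and (13) give

$$h=\frac{x(5-6\tau)(1+n)}{2n},\qquad \frac{d\tau}{dN}=\frac{3\tau(1-\tau^3)(5-6\tau)}{2n},\qquad \epsilon=\frac{3(2-\tau^4)(5-6\tau)}{4n}.$$

There is thus a solution on which $\tau$ rises from $0$ to $5/6$. Along it, $\Omega_D$ rises from $\frac13$ to $\frac34$, $q$ goes from $\frac{11}4$ to $-1$, and $\omega_D\to-\frac43$. Differentiating $p=h-F$ gives

$$v_s^2=\frac{n^2-1}{2n}-\frac{4(5-6\tau)\tau^4(1-\tau^3)}{n^2}.$$

Since $n<2$, we have $v_s^2<\frac34$. For the lower bound, note that $1-\tau^3\le n/2$. Also $\tau^4<\frac12$, so $n^2-1=(1-2\tau^4)(3-2\tau^4)\ge2(1-2\tau^4)$. Therefore

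$$v_s^2\ge\frac{1-12\tau^4(1-\tau)}{n}>0,$$

because the maximum of $12\tau^4(1-\tau)$ is $3072/3125$. This solution is complete.

**Model C.** We allow $-\frac23\le\Delta\le0$ and take $(\alpha,\beta)=(-0.1,0.12)$. The values $\Delta_1=\kappa=0$, $f=5/11$ and $\Omega_*=55/61$ satisfy (14) and (16). The expansion is that of $\Lambda$CDM with apparent matter parameter $fY_0/x_0\approx0.32$.

| | Model A | Model B | Model C |
|---|---|---|---|
| Range of $\Delta$ | $[0,1]$ | $[0,1]$ | $[-\frac23,0]$ |
| $q$ as $a\to0$ | $2.05$ | $2.75$ | $0.5$ |
| $q_0$ | $-0.55$ | $-0.64$ | $-0.52$ |
| $\omega_{D0}$ | $-1.03$ | $-1.12$ | $-0.75$ |
| $\omega_D$ as $a\to\infty$ | $-1.22$ | $-1.33$ | $-1.11$ |
| $\Omega_D$, past to future | $0.35\to0.82$ | $0.33\to0.75$ | $0.45\to0.90$ |
| $v_s^2$ | $4/91$ | in $(0,\frac34)$ | $0$ |

The deceleration parameter changes sign in all three models. Models A and B decelerate more strongly in the past than $\Lambda$CDM does, and some excess is unavoidable. In Barrow's range, (22) gives $\limsup_{a\to0} q>0.7775$. This bound is sharp: in (14), take $\kappa=0$ and let $\Omega_*\to\Omega_{D0}$, $f\to\frac12$ and $g(\Delta_1)\to2\Omega_{D0}$. A standard matter era requires $\Delta_-$ below $-74/237\approx-0.312$, by (23).

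The same obstruction appears at finite redshift. Suppose that $0\le\Delta\le1$, and that $\Omega_D\le\frac12$ and $p\ge-0.01\rho$ for $9\le z\le999$. Then $\rho_1/\rho_2\ge10^{5.94}$, and (21) gives $H(z{=}999)/H(z{=}9)>2.5\times10^3$. The $\Lambda$CDM value, including radiation, is about $1.1\times10^3$.

The equation of state is phantom today in Models A and B, and becomes phantom in the future in Model C. Model A uses coupling values of [9], and our choice of $f$ places it at the central value of $\omega_{D0}=-1.03\pm0.03$ [1]. There is no Big Rip, since every complete solution approaches de Sitter expansion.

The density parameters show matter domination in the past in all three models. In Barrow's range, however, (8) keeps $\Omega_D$ above $0.228$ at every epoch, for every running profile and every interaction.

The squared sound speed is no longer tied to $\omega_D$, as it is in [9], so phantom behaviour and (S) can coexist. For constant couplings this fixes the direction of the running. We have $\xi_c<\Omega_*$ because $\beta>0$, and step (ii) gives

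$$F'(x_*)\ge1/\xi_c>F(x_*)/x_* .$$

The exponent must therefore fall below $\Delta(L_*)$ somewhere beyond $L_*$. A decrease towards the IR is also what is expected on physical grounds [17].

The running beyond $L_*$ contributes a constant to (3). Along the solution, it acts like the integration constant that is kept as a cosmological constant in [6]. Its scale is an input, so these models do not explain the magnitude of dark energy.

## 5 Conclusion

The transition, instability and matter domination problems of linearly interacting BHDE with the apparent horizon cut-off can be solved together, with constant couplings and a phantom equation of state. It is enough to let the Barrow exponent run consistently in the density and in the Friedmann equation. Equation (20) gives exactly the couplings for which this works. With a constant exponent, dynamical couplings solve the first two problems and never the third.

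We also found sharp limits on the whole class of models. For $0\le\Delta\le1$, the dark energy fraction varies by at most a factor of three, and no complete solution has a standard matter era. Such an era, and even the exact $\Lambda$CDM expansion, becomes possible precisely when the exponent may cross the negative threshold (23).

Stability here means the sound speed criterion of [9]. The horizon first law does not determine the metric perturbations, and we have neither analysed them nor fitted data. The existence results concern the two-component universe of [9], while the bounds (8) and (21) hold for any matter content.

## References

[1] N. Aghanim et al. (Planck), Astron. Astrophys. **641**, A6 (2020).

[2] A. G. Cohen, D. B. Kaplan and A. E. Nelson, Phys. Rev. Lett. **82**, 4971 (1999).

[3] M. Li, Phys. Lett. B **603**, 1 (2004).

[4] J. D. Barrow, Phys. Lett. B **808**, 135643 (2020).

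[5] E. N. Saridakis, Phys. Rev. D **102**, 123525 (2020).

[6] E. N. Saridakis, JCAP **07**, 031 (2020).

[7] A. Sheykhi, Phys. Rev. D **103**, 123503 (2021).

[8] A. Sheykhi and M. Sahebi Hamedan, *Holographic dark energy in modified Barrow cosmology*, arXiv:2211.00088.

[9] S. Chunlen and K. Dakam, *Linearly interacting Barrow holographic dark energy in modified cosmology*, arXiv:2409.13916.

[10] D. Pavón and W. Zimdahl, Phys. Lett. B **628**, 206 (2005).

[11] W. Zimdahl and D. Pavón, *Interacting holographic dark energy*, arXiv:astro-ph/0606555.

[12] A. Sheykhi et al., *Holographic dark energy in modified Kaniadakis cosmology*, arXiv:2510.11569.

[13] M. Motaghi, A. Sheykhi and E. Ebrahimi, *Holographic dark energy in Barrow cosmology with Granda-Oliveros IR cutoff*, arXiv:2407.21074.

[14] A. Asvar, M. Mohammadi and A. Sheykhi, *Kaniadakis holographic dark energy with particle horizon as IR cutoff*, arXiv:2609.10320.

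[15] S. Nojiri, S. D. Odintsov and E. N. Saridakis, Eur. Phys. J. C **79**, 242 (2019).

[16] S. Di Gennaro and Y. C. Ong, Universe **8**, 541 (2022).

[17] S. Basilakos, A. Lymperis, M. Petronikolou and E. N. Saridakis, *Barrow holographic dark energy with varying exponent*, arXiv:2312.15767.

[18] D. A. Yerokhin, *Phantom-divide crossing in Barrow-Tsallis holographic dark energy with a scale-dependent Barrow exponent*, arXiv:2607.26089.

[19] R.-G. Cai and S. P. Kim, JHEP **02**, 050 (2005).
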